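\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\YM}{\operatorname{YM}}

\begin{document}

\begin{abstract}
We show that Uhlenbeck compactness fails for Hermitian Yang--Mills connections on simply connected balanced threefolds, even inside one connected component of the moduli space. We construct connected families of irreducible SU(2)-instantons with unbounded energy on threefolds satisfying the $\ddb$-lemma, and on a threefold with trivial canonical bundle and discrete Picard group. In both cases the families exist for an open and dense set of balanced metrics.
\end{abstract}

\title[Instanton moduli spaces with unbounded energy]{Non-K\"ahler instanton moduli spaces\\ with unbounded energy}
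\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction. Instantons and their energy}

Let $X$ be a compact connected complex threefold with a Hermitian form $\omega$. A connection $A$ on an SU(2)-bundle over $X$ is Hermitian Yang--Mills, or an \emph{instanton}, if
\begin{equation}\label{hym}
F_A^{0,2}=0,\qquad F_A\wedge\omega^2=0 .
\end{equation}
These equations are conformally invariant, so we may assume that $\omega$ is Gauduchon, $\ddb\omega^2=0$. The case of most interest is the balanced one, $d\omega^2=0$. When the canonical bundle is trivial as well, \eqref{hym} is the gaugino equation of heterotic compactifications \cite{Str}. The energy of an instanton is
\begin{equation}\label{energy}
\YM(A)=\int_X|F_A|^2\,\frac{\omega^3}{6}=8\pi^2\int_X c_2(A)\wedge\omega .
\end{equation}

If $\omega$ is K\"ahler, then \eqref{energy} is a topological constant. This is the starting point for the compactification of the moduli space by ideal connections \cite{Ti,GSTW}, and for the programme of counting instantons on Calabi--Yau threefolds \cite{DT}. Much of the theory survives when $\omega$ is not closed. Irreducible instantons still correspond to stable bundles \cite{LY,LT}. Chen and Wentworth \cite{CW} proved Uhlenbeck compactness on Hermitian manifolds for sequences of \emph{bounded} energy, and such a bound is automatic for balanced metrics of Hodge--Riemann type. The missing ingredient in general is the energy bound.

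Some hypothesis on $X$ is needed. The instantons $A_{\lambda,\mu}$ of \cite[Lemma 8.1]{FIUV}, on a balanced nilmanifold, have curvature proportional to $\mu$ and hence unbounded energy. They are abelian, and they exist because the nilmanifold carries a non-zero exact primitive $(1,1)$-form. Non-unitary flat bundles are a second source of non-compact families \cite{Win}. Both sources disappear on a simply connected manifold with discrete Picard group. It is therefore natural to ask whether the energy is bounded on each connected component of the moduli space of such a manifold, at least when it is balanced and either satisfies the $\ddb$-lemma or has trivial canonical bundle. As far as we know, this question has been open.

Our tool is a link between the energy of an instanton and the area of the zero set of a section. Put
\[
\deg L=\int_Xc_1(L,h)\wedge\omega^2,\qquad \delta(\omega)=\inf_D\int_D\omega^2 ,
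\]
where $L$ is a holomorphic line bundle with any Hermitian metric $h$, and $D$ runs over the non-zero effective divisors. By Lelong's lower bound for volumes, $0<\delta(\omega)\le\infty$. In Section \ref{proof} we prove the following.

\begin{thrm}\label{area}
Let $(X,\omega)$ be a compact Gauduchon threefold, $E$ a smooth {\rm SU(2)}-bundle and $N$ a holomorphic line bundle with
\begin{equation}\label{gap}
0<\deg N<\delta(\omega).
\end{equation}
For every $K$ there is a constant $a(K)$ with the following property. If $A$ is an instanton on $E$ with $\YM(A)\le K$, and a holomorphic section of $(E,\bar\partial_A)\otimes N$ vanishes exactly on a curve $\Gamma$, then $\int_\Gamma\omega\le a(K)$.
\end{thrm}

The main purpose of the paper is to answer the question above in the negative, in both cases. Call $(X,\omega)$ \emph{energy unbounded} if, for some smooth SU(2)-bundle, $\YM$ is unbounded on a connected component of the moduli space of irreducible instantons. Such a component has no compactification by ideal connections of finite total energy to which the energy extends continuously.

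\begin{thrm}\label{main}
There are compact simply connected balanced threefolds $X$ with $H^1(X,\cO)=0$ of each of the following two kinds, for which the energy unbounded metrics contain an open and dense subset of all balanced metrics.
\begin{enumerate}
\item[a)] $X$ satisfies the $\ddb$-lemma, and is an arbitrarily small deformation of a Moishezon manifold.
\item[b)] The canonical bundle of $X$ is holomorphically trivial.
\end{enumerate}
\end{thrm}

These are Theorems \ref{ddbar} and \ref{cy}. Both follow from Theorem \ref{cover}, which applies to finite covers of non-Moishezon twistor spaces of positive type. The bundles come from the Serre construction, used for instantons by Atiyah--Ward \cite{AW} and Hartshorne \cite{Ha}. We apply it to the complex deformations of a twistor line, whose non-compactness is due to Campana \cite{C1}. Branched covers of twistor spaces were proposed as non-K\"ahler Calabi--Yau manifolds in \cite{HLY}.

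\section{The instanton equation in dimension six}

We write $dd^c=\frac{i}{2\pi}\ddb$ and $dv=\omega^3/\int_X\omega^3$. We denote by $\mathcal H^k$ the $k$-dimensional Hausdorff measure.

\subsection{Stability and compactness}
Since $\omega$ is Gauduchon, $\deg L$ does not depend on $h$, and $\deg\cO(D)=\int_D\omega^2$. A holomorphic bundle $\mathcal E$ of rank two with trivial determinant is stable if every line bundle with a non-zero map to $\mathcal E$ has negative degree. We use two known results.

\begin{enumerate}
\item[(KH)] A stable bundle with trivial determinant carries an irreducible instanton, unique up to gauge. Its gauge class depends continuously on the holomorphic structure \cite{LY}, \cite[Chapter 4]{LT}.
\item[(UC)] Let $A_i$ be instantons of bounded energy on a fixed bundle. After passing to a subsequence, there is a closed set $\Sigma$ with $\mathcal H^2(\Sigma)<\infty$ such that the $A_i$ converge, up to gauge, smoothly on compact subsets of $X\setminus\Sigma$ \cite{CW}.
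\end{enumerate}

\begin{lemma}\label{stable}
Assume \eqref{gap}. Let $\mathcal E$ have rank two and trivial determinant. If $\mathcal E\otimes N$ has a section whose zero set is a non-empty curve, then $\mathcal E$ is stable.
\end{lemma}

\begin{proof}
The Koszul complex of the section is an exact sequence
\[
0\to N^{-1}\to\mathcal E\to\mathcal I\otimes N\to0,
\]
where $\mathcal I\ne\cO$ is the ideal of the zero scheme. Let $L\to\mathcal E$ be non-zero. If it factors through $N^{-1}$, then $\deg L\le-\deg N<0$. Otherwise $L\cong N(-D)$ for an effective divisor $D$ containing the curve. Then $D\neq0$, and $\deg L\le\deg N-\delta(\omega)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{area}}\label{proof}
Suppose that $\YM(A_i)\le K$, and that the sections $s_i$ vanish on curves $\Gamma_i$ whose areas tend to infinity. Put $\mu=\deg N$ and give $N$ a Hermitian--Einstein metric. The curvature $F_i$ of $V_i=(E,\bar\partial_{A_i})\otimes N$ then satisfies
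\[
\tfrac{i}{2\pi}F_i\wedge\omega^2=\mu\,dv\otimes\mathrm{Id}.
\]
The Bochner formula gives $dd^c|s_i|^2\wedge\omega^2\ge-\mu|s_i|^2dv$. Normalize $\max|s_i|=1$. By the mean value inequality, $\|s_i\|_{L^2}$ is bounded away from zero.

Apply (UC) and elliptic regularity. Along a subsequence, $(V_i,s_i)$ converges smoothly on compact subsets of $X\setminus\Sigma$ to a Hermitian holomorphic bundle with a holomorphic section $s$. The set $\Sigma$ has measure zero and $|s_i|\le1$, so $s\not\equiv0$. Note also that $X\setminus\Sigma$ is connected.

\medskip
\noindent\emph{Step 1. The section $s$ does not vanish on a surface.}
For a local holomorphic section $\sigma\not\equiv0$ of a Hermitian holomorphic bundle one has
\begin{equation}\label{pl}
dd^c\log|\sigma|^2\ge-\frac{\langle\frac{i}{2\pi}F\sigma,\sigma\rangle}{|\sigma|^2}.
\end{equation}
Apply this to the section $(s_i,\sqrt\varepsilon)$ of $V_i\oplus\cO$. As $\mu>0$, the measure
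\[
dd^c\log(|s_i|^2+\varepsilon)\wedge\omega^2+\mu\,dv
\]
is positive. Its total mass is $\mu$, because $dd^c\omega^2=0$. Let $i\to\infty$ and then $\varepsilon\to0$. We find that
\[
\nu=dd^c\log|s|^2\wedge\omega^2+\mu\,dv
\]
is a positive measure on $X\setminus\Sigma$ of mass at most $\mu$.

Let $D^\circ$ be the divisorial part of the zero set of $s$. Locally $s=g\sigma$, where $g$ defines $D^\circ$. The Poincar\'e--Lelong formula and \eqref{pl} give $\nu\ge[D^\circ]\wedge\omega^2$. Since $\mathcal H^3(\Sigma)=0$, the closure $D$ of $D^\circ$ is an analytic subset of $X$ by Shiffman's theorem \cite{Sh}. Hence $\int_D\omega^2\le\mu<\delta(\omega)$, and $D$ is empty.

Consequently the closed set $T=\Sigma\cup\{s=0\}$ satisfies $\mathcal H^3(T)=0$.

\medskip
\noindent\emph{Step 2. The areas are locally bounded.}
Take coordinates centred at a point $p\in X$. For almost every linear form $z$, the set $T\cap\{z=0\}$ has $\mathcal H^1$-measure zero near $p$ \cite{Sh}. Complete such a form to linear coordinates $(z,w)\in\mathbb C\times\mathbb C^2$. For almost every small $r$, the sphere $\{z=0,\ |w|=r\}$ misses $T$. Fix such an $r$. Then there is $\eta>0$ for which the compact set
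\[
R=\{|z|\le\eta,\ |w|=r\}
\]
misses $T$. Near $R$ the pairs $(V_i,s_i)$ converge smoothly, and the limit section has no zeros.

For large $i$ and $|z|<\eta$, the section $s_i$ therefore has no zeros on the boundary of the ball $B_z=\{z\}\times\{|w|\le r\}$. Its zeros in $B_z$ form a compact analytic set, so they are isolated, and they have positive multiplicities. By the Gauss--Bonnet--Chern formula their total number is
\[
n_i(z)=\int_{B_z}c_2(V_i)+\int_{\partial B_z}\Phi_i .
\]
Here the transgression form $\Phi_i$ is a universal polynomial in $s_i/|s_i|$, its covariant derivative and $F_i$. It is bounded on $R$ uniformly in $i$. Integrating in $z$ gives
\[
\int_{\Gamma_i\cap\{|z|<\eta,\,|w|<r\}}\tfrac i2\,dz\wedge d\bar z\ \le\int_{|z|<\eta}n_i(z)\,\tfrac i2\,dz\wedge d\bar z\ \le\ C(1+K),
\]
with $C$ independent of $i$.

Repeat this for three linearly independent forms $z$. The sum of the three forms $\frac i2dz\wedge d\bar z$ is positive definite, so the area of $\Gamma_i$ is bounded in a neighbourhood of $p$. Finitely many such neighbourhoods cover $X$. This contradicts the choice of the $\Gamma_i$, and Theorem \ref{area} is proved.

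\subsection{Families with unbounded energy}\label{cond}
We look for the following data on a compact Gauduchon threefold $(X,\omega)$.
\begin{enumerate}
\item[a)] A line bundle $N$ satisfying \eqref{gap}.
\item[b)] Rank two bundles $\mathcal E_u$ with trivial determinant, parametrized by a connected complex manifold $U$. Locally on $U$ they form a holomorphic family.
\item[c)] Sections of $\mathcal E_u\otimes N$ whose zero sets are non-empty curves, with area unbounded on $U$.
\end{enumerate}
Such data make $(X,\omega)$ energy unbounded. Indeed, the $\mathcal E_u$ are stable by Lemma \ref{stable}, and they are all smoothly isomorphic. By (KH) they define a continuous map from $U$ to one moduli space of irreducible instantons. The image is connected, and the energy is unbounded on it by Theorem \ref{area}.

\section{General preliminaries}

Let $M$ be a compact simply connected self-dual four-manifold with positive scalar curvature $R_M$. Let $\pi\colon Z\to M$ be its twistor space \cite{AHS}. We say that $Z$ is of \emph{positive type}. It is a simply connected complex threefold. The fibres $\ell$ of $\pi$, called twistor lines, are smooth rational curves with normal bundle $\cO(1)^{\oplus2}$. The anticanonical bundle has a square root $F$, and $F\cdot\ell=2$.

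The natural Hermitian forms $\omega_t=\omega_H+t\,\omega_V$, $t>0$, are all balanced \cite{Mi}. Here $\omega_H$ is the horizontal part and $\omega_V$ the vertical part.

A Hermitian line bundle on $M$ with self-dual curvature pulls back to a holomorphic line bundle $W$ on $Z$ \cite{AHS}. Hitchin \cite{Hi} proved that
\begin{gather}\label{h1}
H^1(Z,\cO)\cong H^1(M,\mathbb C),\qquad H^2(Z,\cO)\cong H^2_-(M,\mathbb C),\\ \label{h2}
H^1(Z,W\otimes F^{-1})\cong\ker\big(\nabla^*\nabla+\tfrac16R_M\big).
\end{gather}
The Bochner formula for anti-self-dual two-forms gives $H^2_-(M)=0$. Thus both groups in \eqref{h1} vanish, and $\operatorname{Pic}Z\cong H^2(Z,\mathbb Z)$.

The manifold $M$ is spin$^c$, so $Z$ is smoothly the projectivization of a complex vector bundle. Hence there is a line bundle $N_0$ with $N_0\cdot\ell=1$, and
\[
H^2(Z,\mathbb Z)=\mathbb Z\,c_1(N_0)\oplus\pi^*H^2(M,\mathbb Z).
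\]
Every class in $H^2(M,\mathbb R)$ has a self-dual harmonic representative. So the line bundles of degree zero on $\ell$ are exactly the bundles $W$ above.

\begin{lemma}\label{vanish}
If $L\cdot\ell=-2$, then $H^1(Z,L)=H^2(Z,L)=0$.
\end{lemma}

\begin{proof}
We have $L\cong W\otimes F^{-1}$, so $H^1(Z,L)=0$ by \eqref{h2}. The bundle $K_Z\otimes L^{-1}$ also has degree $-2$ on $\ell$. Serre duality now gives the second statement.
\end{proof}

\section{The twistor lines revisited}

The Barlet space of one-cycles of $Z$ \cite{BM} is smooth of dimension four along the twistor lines. Let $\mathcal C$ be the irreducible component containing them. Let $U\subset\mathcal C$ be the set of smooth points which represent smooth curves with multiplicity one. It is the complement of a proper analytic subset, so it is connected and dense. The curves $C\in U$ form a smooth family. In particular they are rational and homologous to $\ell$.

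The next fact is due to Campana \cite{C1}. We recall the argument.

\begin{prop}\label{lines}
If $Z$ is not Moishezon, then the area of $C\in U$, for any Hermitian metric on $Z$, is unbounded.
\end{prop}

\begin{proof}
Suppose that the area is bounded on $U$. By continuity it is bounded on $\mathcal C$, and $\mathcal C$ is compact by Bishop's theorem \cite{BM}.

Fix $x\in Z$ and let $\ell$ be the twistor line through $x$. The cycles in $\mathcal C$ containing $x$ form a compact analytic set. Let $V$ be its component through $\ell$. The normal bundle of $\ell$ twisted by $\cO(-x)$ is trivial of rank two. This has three consequences: $V$ is a surface, smooth at $\ell$; the tangent direction at $x$ is a local biholomorphism from $(V,\ell)$ to $\PP(T_xZ)$; and the curves near $\ell$ sweep out an open subset of $Z$.

Let $G\subset V\times Z$ be the component of the universal curve which dominates $V$. Take its strict transform in $V\times\mathrm{Bl}_xZ$ and intersect it with $V\times\PP(T_xZ)$. One component of the intersection is the graph of the tangent direction map. This map is therefore meromorphic and generically finite, so $V$ is Moishezon.

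The general fibre of $G\to V$ is $\PP^1$, and $V\times\{x\}$ is a section. Thus $G$ is bimeromorphic to the projectivization of a coherent sheaf on $V$, and is Moishezon. It maps onto $Z$, so $Z$ is Moishezon.
\end{proof}

\section{A family of instantons on finite covers of twistor spaces}

\begin{lemma}\label{serre}
Let $N\cdot\ell=1$. For each $C\in U$ there is a unique rank two bundle $\mathcal E_C$ on $Z$ with trivial determinant such that $\mathcal E_C\otimes N$ has a section with zero scheme $C$. Locally on $U$ these bundles form a holomorphic family.
\end{lemma}

\begin{proof}
We use the Serre construction \cite[I.5.1]{OSS}. Let $\nu_C$ be the normal bundle of $C$. There is an exact sequence
\[
H^1(Z,N^{-2})\to\operatorname{Ext}^1(\mathcal I_C\otimes N^2,\cO)\to H^0(C,\det\nu_C\otimes N^{-2})\to H^2(Z,N^{-2}).
\]
An extension is locally free exactly when its image in the third group has no zeros. The outer groups vanish by Lemma \ref{vanish}. By adjunction $\det\nu_C$ has degree $4-2=2$, so $\det\nu_C\otimes N^{-2}$ is trivial. Hence there is a locally free extension, unique up to isomorphism. We call it $\mathcal E_C\otimes N$.

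Over a small polydisc $\Delta\subset U$ the universal curve is a submanifold $\PP^1\times\Delta\subset Z\times\Delta$. A line bundle on $\PP^1\times\Delta$ is determined by its degree, so the determinant of its normal bundle is the restriction of $N^2$. Also $H^q(Z\times\Delta,N^{-2})=0$ for $q=1,2$, by Lemma \ref{vanish} and the K\"unneth formula. The same construction on $Z\times\Delta$ gives the family.
\end{proof}

Now let $f\colon X\to Z$ be a finite surjective map from a compact connected complex threefold. The case $X=Z$ is allowed. We call a Gauduchon metric $\omega$ on $X$ \emph{admissible} if there is a line bundle $N$ on $Z$ with
\begin{equation}\label{adm}
N\cdot\ell=1,\qquad 0<\deg f^*N<\delta(\omega).
\end{equation}

\begin{lemma}\label{dense}
If $b_2(M)\ge2$, the admissible metrics are open and dense among the Gauduchon metrics on $X$, and also among the balanced ones.
\end{lemma}

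\begin{proof}
The degree of a fixed bundle is continuous in $\omega$. If $\omega'^2\ge(1-\varepsilon)\omega^2$, then $\delta(\omega')\ge(1-\varepsilon)\delta(\omega)$. This proves openness.

For density, let $W_1,\dots,W_b$ correspond to a basis $a_1,\dots,a_b$ of $H^2(M,\mathbb Z)$. Let $\alpha_j$ and $\gamma$ be Chern forms of $W_j$ and $N_0$. For small real numbers $\varepsilon_j$ the form
\[
\omega^2+\sum_j\varepsilon_j\,f^*(\alpha_j\wedge\gamma)
\]
is positive, and so is the square of a unique Hermitian form \cite{Mi}. The added term is closed. Thus the new metric is Gauduchon, and it is balanced if $\omega$ is.

The degree of $f^*W_k$ changes by $(\deg f)\sum_j\varepsilon_j\int_Ma_ja_k$. The intersection form is non-degenerate. So arbitrarily small $\varepsilon_j$ make $\deg f^*W_1$ and $\deg f^*W_2$ rationally independent. The degrees of the bundles $f^*(N_0\otimes W_1^p\otimes W_2^q)$, $p,q\in\mathbb Z$, are then dense in $\mathbb R$. One of these bundles satisfies \eqref{adm}.
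\end{proof}

\begin{thrm}\label{cover}
Let $Z$ be a non-Moishezon twistor space of positive type and $f\colon X\to Z$ a finite cover as above. Every admissible metric on $X$ is energy unbounded. If $b_2(M)\ge2$, this holds for an open and dense set of Gauduchon metrics, and of balanced metrics.
\end{thrm}

\begin{proof}
We check the conditions of Section \ref{cond} for $f^*N$ and the bundles $f^*\mathcal E_C$, $C\in U$. Condition a) is \eqref{adm}, and b) follows from Lemma \ref{serre}.

The pulled back section vanishes on $f^{-1}(C)$. This is a non-empty curve, because $f$ is finite and surjective. Fix a Hermitian form $\omega_Z$ on $Z$ and a constant $c>0$ with $\omega\ge c\,f^*\omega_Z$. Then
\[
\int_{f^{-1}(C)}\omega\ \ge\ c\int_C\omega_Z ,
\]
and c) follows from Proposition \ref{lines}. The last assertion is Lemma \ref{dense}.
\end{proof}

\begin{rmrk}
If $Z$ has no effective divisor $D$ with $D\cdot\ell=1$, then the natural metrics $\omega_t$ on $X=Z$ are admissible for small $t$.

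To see this, note first that every irreducible divisor has $D\cdot\ell>0$. Otherwise $D$ would contain the twistor line through any of its smooth points, which would give a non-zero map $\cO(1)^{\oplus2}\to\cO$. Next, $\omega_t^2\ge\omega_H^2=2\pi^*\mathrm{vol}_M$, so $\delta(\omega_t)\ge4\operatorname{Vol}(M)$. Finally, $\deg N_0=2\operatorname{Vol}(M)+O(t)$.
\end{rmrk}

\section{Examples satisfying the $\ddb$-lemma}

LeBrun \cite{L} constructed self-dual metrics of positive scalar curvature on the connected sums $n\mathbb{CP}^2$ whose twistor spaces $Z_0$ are Moishezon. For $n\ge7$ such metrics have arbitrarily small self-dual deformations whose twistor spaces $Z$ are not Moishezon \cite{C2,LP}.

Positivity of the scalar curvature persists under a small deformation. Moishezon manifolds satisfy the $\ddb$-lemma \cite{DGMS}, and this property is also preserved by small deformations \cite{AT}. Moreover $Z$ is simply connected and balanced, and $H^1(Z,\cO)=0$ by \eqref{h1}. Theorem \ref{cover} with $X=Z$ gives the following.

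\begin{thrm}\label{ddbar}
For each $n\ge7$ the twistor space $Z$ above is a simply connected balanced threefold satisfying the $\ddb$-lemma. For an open and dense set of its balanced metrics, a connected component of the moduli space of irreducible {\rm SU(2)}-instantons has unbounded energy.
\end{thrm}

\begin{rmrk}
Pull these connections back to $Z\times\PP^k$ with a product metric. They remain irreducible and Hermitian Yang--Mills, and their energy is multiplied by a constant. So simply connected balanced $\ddb$-manifolds with the same behaviour exist in every complex dimension at least three.
\end{rmrk}

\section{An example with trivial canonical bundle}

Honda \cite{Ho} proved the following for every $\tau\ge1$. There is a twistor space $Z$ over $4\mathbb{CP}^2$ of algebraic dimension two which contains a smooth surface $S\in|F|$ and a smooth curve $\Gamma_0\in|K_S^{-1}|$ whose normal bundle in $S$ has order $\tau$. We take $\tau=1$. A simply connected twistor space of algebraic dimension at least two is of positive type \cite{Poon,Ga,Po}.

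By Lemma \ref{vanish} and \eqref{h1}, the sequence $0\to F^{-1}\to\cO_Z\to\cO_S\to0$ shows that $S$ is connected and $H^1(S,\cO)=0$. Since $K_S^{-1}=F|_S$ is effective and non-trivial, $S$ is rational. Also $H^1(S,K_S)=0$, so $\Gamma_0$ is connected, and it is an elliptic curve.

The sequence $0\to\cO_S\to\cO_S(\Gamma_0)\to\cO_{\Gamma_0}\to0$ shows that $|\Gamma_0|$ is a pencil without base points. As $H^1(Z,\cO)=0$, its sections extend to $Z$. Hence $|F|$ has no base points and defines a surjective map
\[
\varphi\colon Z\to\PP^2,\qquad S=\varphi^*\Lambda\ \text{ for a line }\Lambda .
\]
The restriction $S\to\Lambda$ is the anticanonical elliptic fibration. Since $K_S^2=0$, the surface $S$ contains a $(-1)$-curve, and this curve is a section. Along it $\varphi$ is a submersion. Therefore $\varphi$ has a local section near every point of $\Lambda$.

Let $Q\subset\PP^2$ be a general quartic. By Bertini's theorem $B=\varphi^*Q\in|F^4|$ is smooth. Let $f\colon X\to Z$ be the double cover branched along $B$. Then
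\[
K_X=f^*(K_Z\otimes F^2)\cong\cO_X,\qquad f_*\cO_X=\cO_Z\oplus K_Z .
\]
By Serre duality and \eqref{h1}, it follows that $H^1(X,\cO)=0$.

\begin{lemma}\label{X}
The threefold $X$ is balanced and simply connected.
\end{lemma}

\begin{proof}
Let $\omega_Z$ be a balanced metric on $Z$. Let $w$ be the section of $f^*F^2$ which cuts out the ramification divisor, and fix a Hermitian metric on this bundle. The form $f^*\omega_Z^2$ is non-negative on complex tangent planes. It vanishes only on planes which lie over $\{w=0\}$ and contain the kernel of $df$. On such planes
\[
dd^c\big(|w|^2f^*\omega_Z\big)=dd^c|w|^2\wedge f^*\omega_Z
\]
is positive. By compactness, the closed form $f^*\omega_Z^2+\varepsilon\,dd^c(|w|^2f^*\omega_Z)$ is positive for small $\varepsilon>0$. Thus $X$ is balanced.

Let $Y\to\PP^2$ be the double cover branched along $Q$. It is a del Pezzo surface, hence simply connected, and $X=Z\times_{\PP^2}Y$. The projection $\psi\colon X\to Y$ is a bundle of elliptic curves outside a proper analytic set $\Theta\subset Y$. The group $\pi_1(X\setminus\psi^{-1}\Theta)$ maps onto $\pi_1(X)$. The group $\pi_1(Y\setminus\Theta)$ is normally generated by the meridians of the curves in $\Theta$.

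Each of these curves meets the preimage of $\Lambda$, which is ample. Near a point of intersection $\psi$ has a local section. It lifts a meridian of the curve to a loop which is contractible in $X$. Consequently $\pi_1(X)$ is generated by the image of the fundamental group of a smooth fibre.

It remains to show that this image is trivial. Choose a closed topological disc $\mathbb D\subset\Lambda$ which contains $Q\cap\Lambda$ and no critical value of $S\to\Lambda$. Put $S^\circ=S\setminus\varphi^{-1}(\mathbb D)$. By van Kampen's theorem, $\pi_1(S)$ is the quotient of $\pi_1(S^\circ)$ by a lift of the boundary loop of $\mathbb D$. We may take this lift on the section, where it is already contractible in $S^\circ$. So $S^\circ$ is simply connected. It misses $B$, and therefore lifts to $X$. The lift is a simply connected subset of $X$ containing a smooth fibre of $\psi$.
\end{proof}

The space $Z$ is not Moishezon and $b_2(4\mathbb{CP}^2)=4$. Theorem \ref{cover} now yields our second example and completes the proof of Theorem \ref{main}.

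\begin{thrm}\label{cy}
The threefold $X$ is simply connected and balanced, has trivial canonical bundle, and satisfies $H^1(X,\cO)=0$. For an open and dense set of its balanced metrics, a connected component of the moduli space of irreducible {\rm SU(2)}-instantons has unbounded energy.
\end{thrm}

\begin{rmrk}
We have not obtained the $\ddb$-lemma and a trivial canonical bundle on the same example, and we do not treat the metrics which are not admissible. The connections in Theorem \ref{cy} solve the gaugino equation. We make no claim about the anomaly cancellation condition.
\end{rmrk}

\end{document}
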